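# Smooth removal of figure eight and witch ball singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pseudoholomorphic quilts of finite energy near a point where any number of seams are tangent. For embedded composition we prove that the singularity is removable in the C^∞ sense. For real analytic Lagrangian correspondences we prove that the outer maps extend continuously, with no transversality assumption. We also extend Bottman's continuous removal theorem from two transversely composable correspondences to any number of cleanly composable ones. Three examples mark the limits of these results.

## 1. Introduction

### 1.1 Setting

Let $M_0,\dots,M_r$, with $r\ge2$, be closed symplectic manifolds with smooth tame almost complex structures $J_i$. Let $L_i\subset M_{i-1}^-\times M_i$, $1\le i\le r$, be closed Lagrangians. Fix $-\infty=c_0<c_1<\dots<c_r<c_{r+1}=\infty$ and put $S_i=\{z=s+it:c_i\le t\le c_{i+1}\}$.

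A **quilted end** is a tuple of smooth $J_i$-holomorphic maps $w_i:S_i\cap\{|z|\ge R_0\}\to M_i$ of finite energy, with $(w_{i-1},w_i)\in L_i$ along the seam $t=c_i$. If the maps are defined on all of $S_i$, the tuple is a **witch ball**, or a **figure eight bubble** when $r=2$. We call $w_0,w_r$ the *outer* maps and the others the *middle* maps. All seams are tangent at $\infty\in\mathbb{CP}^1$.

Put
$$X=M_0^-\times M_r,\qquad N=M_1\times\dots\times M_{r-1},\qquad P=X\times N\times N^-.$$
Reordering the factors of $L_1\times\dots\times L_r$ gives a Lagrangian $\Lambda\subset P$. The fibre product is $F=\Lambda\cap(X\times\Delta_N)$. We write its points as $(p,q)$ and let $\pi:F\to X$ be the projection.

The composition is **transverse**, or **clean**, at $o\in F$ if this intersection is transverse, or clean, near $o$. It is **embedded** if it is everywhere transverse and $\pi$ is injective. Near a clean point, $d\pi(TF)$ is the linear symplectic reduction of $T\Lambda$. Hence $\pi$ is locally a submersion onto a Lagrangian submanifold of $X$, called the **branch** at $o$.

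We fold the quilt, following [WW], by setting
$$u(s,t)=\big(w_0(s,c_1-t),\,w_r(s,c_r+t)\big)\in X,\qquad t\ge0,$$
$$v(s,t)=\big(w_i(s,c_i+(c_{i+1}-c_i)t)\big)_{0<i<r}\in N,\qquad 0\le t\le1.$$
Let $A=(-J_0)\oplus J_r$ on $X$ and $A=\bigoplus(c_{i+1}-c_i)J_i$ on $N$. In both cases $\omega(\xi,A\xi)>0$ for $\xi\neq0$. The equations become
$$\partial_tu=A(u)\partial_su,\qquad\partial_tv=A(v)\partial_sv,\qquad b(s):=(u(s,0),v(s,0),v(s,1))\in\Lambda.\tag{1}$$

For an interval $I$, let $Q(I)$ be the pair of domains $I\times[0,|I|]$ for $u$ and $I\times[0,1]$ for $v$. Let $E(I)=\int u^*\omega+\int v^*\omega$ be the energy on $Q(I)$. It is comparable to the Dirichlet integral. Write $Q_\rho=Q([-\rho,\rho])$. Higher derivatives are measured using fixed Euclidean embeddings of the targets.

### 1.2 Previous results

The best removal theorem I know for these singularities is due to Bottman [B, Theorem 2.2]. It assumes that $r=2$, that the composition is transverse, and that any two branches intersect cleanly. It concludes that $w_0,w_2$ extend continuously to $\infty$ and that $w_1$ has limits as $s\to\pm\infty$. For embedded composition the two limits agree, as conjectured by Wehrheim and Woodward [WW].

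The proof uses the width-independent estimates of [WW, B] and the compactness theorem of Bottman and Wehrheim [BW]. All of these require transverse composition. It is remarked in [BW, §1.1] that, because the seams are tangent, one cannot generally expect a figure eight to extend smoothly to the sphere.

For unquilted curves, Solomon and Verbitsky [SV] proved continuous extension over boundary punctures for arbitrary real analytic Lagrangians.

### 1.3 New results

Consider the following two hypotheses.

- **(An)** The $M_i$, their symplectic forms and the $L_i$ are real analytic. Nothing is assumed about the composition, and the $J_i$ need only be smooth.
- **(Cl)** The composition is everywhere clean, and any two branches intersect cleanly.

**Theorem A (continuous removal).** *Assume (An) or (Cl), and let $w$ be a quilted end.*

1. *The outer maps extend continuously to $\infty$. Call their joint limit $p\in X$.*
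2. *Suppose that $\pi^{-1}(p)$ is finite, or that the composition is clean at each of its points. Then every middle map converges uniformly in $t$ to a constant as $s\to+\infty$, and likewise as $s\to-\infty$.*
3. *Under (Cl) there is $\alpha>0$ such that $|\nabla^kw_i(z)|\le C_k|z|^{-k-\alpha}$ for all $i$, all $k\ge1$ and large $|z|$.*

**Theorem B (smooth removal).** *Suppose that all maps of a quilted end extend continuously to $\infty$, and that the composition is clean at the limit point. Then, near $\infty$, each $w_i$ is the restriction of a $C^\infty$ map defined on a neighbourhood of $\infty$ in $\mathbb{CP}^1$.*

*In particular, for embedded composition every figure eight bubble and every witch ball is smooth on the whole quilted sphere.*

The last sentence follows from the first part and Theorem A, because injectivity of $\pi$ forces the two limits of each middle map to agree.

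**Theorem C (uniform estimates).** *Let $K\subset\Lambda$ be compact, and suppose the composition is clean at each point of $K\cap F$. There are $\varepsilon,C_k>0$ with the following property. If $R\ge1$ and $(u,v)$ solves (1) on $Q_{2R}$, with $b(s)\in K$ and energy $E\le\varepsilon$, then*
$$|\nabla^ku|,\ |\nabla^kv|\le C_kR^{-k}E^{1/2}\quad\text{on }Q_R,\qquad k\ge1.$$

After rescaling, this estimate is uniform as the strips shrink in fixed proportion. Letting $R\to\infty$ also gives a positive lower bound for the energy of nonconstant witch balls with clean composition.

**Theorem D (sharpness).** *There are examples of each of the following, with $r=2$.*

1. *A figure eight bubble with transverse composition and compatible $J_i$, for which $w_2$ has no limit at $\infty$.*
2. *A quilted end satisfying (An) for which $w_1$ has no limit as $s\to+\infty$.*
3. *A quilted end with embedded composition, for which all data including the $J_i$ are real analytic, but $w_2$ is not real analytic at $\infty$.*

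Bottman's theorem is the case of Theorem A(1, 2) with $r=2$, (Cl) and transverse composition. The proofs below do not use the results of [B, BW, WW].

### 1.4 Standard tools

We use the mean value inequality for holomorphic discs and for half-discs with Lagrangian boundary [MS, Lemma 4.3.1], together with elliptic bootstrapping. Applied inside the patches and across single seams, it gives $\varepsilon_0,C_k>0$ with the following properties, for all $k\ge1$.

**(M1)** If $u$ has energy $E\le\varepsilon_0$ on a disc of radius $\tau$ about $z$, then $|\nabla^ku(z)|\le C_k\tau^{-k}E^{1/2}$.

**(M2)** If $E=E([s-\frac12,s+\frac12])\le\varepsilon_0$, then $|\nabla^kv(s,t)|\le C_kE^{1/2}$ for all $t$, and $|\nabla^ku(s,t)|\le C_kE^{1/2}$ for $t\le\frac12$.

We also use Łojasiewicz's inequality [Ł]: a real analytic function with $f(0)=0$ satisfies $|f|\le C|\nabla f|^\kappa$ near $0$, for some $\kappa\in(1,2]$.

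## 2. Proof of Theorem C

### 2.1 An identity for clean compositions

**Lemma 2.1.** *Let the composition be clean at $o=(p,q)$. Choose any charts at $p$ and $q$, and put $D(x,n_0,n_1)=n_1-n_0$. The following hold near $o$ in $\Lambda$.*

*(a) Every smooth function on $\Lambda$ that vanishes on $F$ has the form $Y\cdot D$ with $Y$ smooth.*

*(b) There are smooth matrix functions $B_1,B_2,B_3$ such that every solution of (1) with values near $p$ and $q$ satisfies*
$$b'=B_1(b)\,\partial_su(s,0)+B_2(b)\int_0^1\partial_s\partial_tv\,dt+B_3(b)\int_0^1(1-t)\,\partial_t^2v\,dt.\tag{2}$$

*Proof.* Let $W=dD(T_o\Lambda)\subset T_qN$, and let $\Pi$ be a linear projection onto $W$. Since $T_o\Lambda$ is Lagrangian,
$$W^\omega=\{\xi:(0,\xi,\xi)\in T_o\Lambda\}.$$
The map $\Pi D:\Lambda\to W$ is a submersion at $o$. Its zero set contains $F$ and, by cleanness, has the same dimension. The two therefore agree near $o$, and Hadamard's lemma gives (a).

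In particular $D=G\,\Pi D$ on $\Lambda$, for a smooth $G$ with values in $\operatorname{Hom}(W,T_qN)$. Differentiating at $o$ shows that $G(o)$ is the inclusion. Define
$$\Psi(b)\xi=\omega_q\big(\,\cdot\,,\ \xi-G(b)\Pi\xi\big)\big|_{W^\omega}.$$
Then $\Psi(b)D(b)=0$ and $\Psi(o)\xi=\omega_q(\cdot,\xi)|_{W^\omega}$.

Consider the linear map
$$T_b\Lambda\ni(\dot x,\dot n_0,\dot n_1)\longmapsto\big(\dot x,\ \dot n_1-\dot n_0,\ \Psi(b)A(n_0)\dot n_0\big).$$
At $b=o$, a vector in its kernel has the form $(0,\xi,\xi)$ with $\xi\in W^\omega$ and $\omega(\xi,A\xi)=0$. Hence $\xi=0$, and the map has a smooth left inverse near $o$.

This map sends $b'$ to $\big(\partial_su(s,0),\ \int_0^1\partial_s\partial_tv\,dt,\ \Psi(b)\partial_tv(s,0)\big)$. Taylor's formula and $\Psi(b)D(b)=0$ give
$$\Psi(b)\partial_tv(s,0)=-\Psi(b)\int_0^1(1-t)\partial_t^2v\,dt.$$
Applying the left inverse proves (2). ∎

### 2.2 Estimates under a gradient bound

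**Lemma 2.2.** *Let the composition be clean at $(p,q)$. There are neighbourhoods of $p$ and $q$, and constants $R_k\ge1$ and $C_k$, with the following property. Suppose $R\ge R_k$, and $(u,v)$ solves (1) on $Q_R$, takes values in these neighbourhoods, has energy $E\le1$, and satisfies $|du|,|dv|\le1/R$. Then $|\nabla^ku|,|\nabla^kv|\le C_kR^{-k}E^{1/2}$ on $Q_{R/2}$.*

*Proof.* Use Darboux charts, and rescale both domain variables by $R$. Now $u$ is defined on $[-1,1]\times[0,2]$ and $v$ on $[-1,1]\times[0,\delta]$, where $\delta=1/R$. Both gradients are bounded. Write $y$ for either map. All constants below are independent of $\delta$.

For $\rho\in[\frac12,1]$, let $\|\cdot\|_k$ be the $H^k(-\rho,\rho)$ norm in the variable $s$. Put
$$\mathcal N_k(\rho)^2=\int_0^{2\rho}\|\partial_su\|_k^2\,dt+\int_0^\delta\|\partial_sv\|_k^2\,dt,$$
$$\mathcal T_k(\rho)=\sup_{t\le2\rho}\|\partial_su\|_{k-1}+\sup_{t\le\delta}\|\partial_sv\|_{k-1},\qquad\mathcal T_0=0.$$
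Let $\rho_k=\frac12+2^{-k-1}$. We prove by induction that, for $\delta$ small depending on $k$,
$$\mathcal N_k(\rho_k)+\mathcal T_k(\rho_k)\le C_kE^{1/2}.\tag{3}$$
The case $k=0$ is clear. Let $k\ge1$, assume (3) for $k-1$, and consider only radii at most $\rho_{k-1}$.

We will use the following product estimate. Call $\Phi(f)[f^{(j_1)},\dots,f^{(j_l)}]$ a *monomial of weight* $\sum(j_i-1)$. Here $l,j_i\ge1$, and $\Phi$ is a smooth family of multilinear maps. If $f$ stays in a compact set and $|f'|\le C$, then
$$\text{a monomial of weight at most }m\text{ has }L^2\text{ norm at most }C\|f'\|_m.\tag{4}$$
For weight $0$ this is immediate. For weight exactly $m\geq1$ it follows from Hölder's inequality and the Gagliardo–Nirenberg inequality $\|g^{(j)}\|_{L^{2m/j}}\le C\|g\|_{L^\infty}^{1-j/m}\|g\|_m^{j/m}$, applied to $g=f'$.

*Step 1: traces.* By (1) and (4), on each horizontal line
$$\|\partial_t\partial_sy\|_{k-1}+\|\partial_t^2y\|_{k-1}\le C\|\partial_sy\|_k.$$
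Applying the fundamental theorem of calculus to $t\mapsto\|\partial_su\|_{k-1}^2$ gives
$$\sup_t\|\partial_su\|_{k-1}^2\le C\mathcal N_{k-1}\mathcal N_k.$$

After rescaling, (2) holds with integrals over $[0,\delta]$ and with $1-t/\delta$ in place of $1-t$. Multiplication by $B_j(b)$ is uniformly bounded on $H^{k-1}$. This is clear for $k=1$. For $k\ge2$ it follows from $\mathcal T_{k-1}\le C$, since $H^{k-1}$ is an algebra. Therefore
$$\|b'\|_{k-1}\le C\|\partial_su(\cdot,0)\|_{k-1}+C\delta^{1/2}\mathcal N_k.$$
Integration in $t$ gives $\|\partial_sv(\cdot,t)\|_{k-1}\le\|b'\|_{k-1}+C\delta^{1/2}\mathcal N_k$. Altogether,
$$\mathcal T_k^2\le C\big(\mathcal N_{k-1}\mathcal N_k+\delta\mathcal N_k^2\big).\tag{5}$$

*Step 2: energy.* Let $\rho<\rho'$. Choose a cutoff $\chi(s)$ that equals $1$ on $[-\rho,\rho]$, is supported in $(-\rho',\rho')$, and has $|\chi'|\le C/(\rho'-\rho)$. On the domain of $u$, multiply it by a similar cutoff in $t$ between $2\rho$ and $2\rho'$.

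Put $\psi=\chi\,\partial_s^ky$. The expression $\partial_s^k(A(y)\partial_sy)-A(y)\partial_s^{k+1}y$ is a sum of monomials of weight at most $k-1$. Thus
$$\partial_t\psi=A(y)\partial_s\psi+h,\qquad\|h\|_{L^2}\le C(\rho'-\rho)^{-1}\mathcal N_{k-1}(\rho').$$
Tameness gives $|\partial_s\psi|^2\le C\omega(\partial_s\psi,\partial_t\psi)+C'|h|^2$, with the same constants for $u$ and $v$. By Stokes' theorem,
$$\sum_{y=u,v}\iint\omega(\partial_s\psi,\partial_t\psi)=\frac12\int\chi^2\,\omega_P(b^{(k)},b^{(k+1)})\,ds.\tag{6}$$

Take linear symplectic coordinates $(\mathsf q,\mathsf p)$ on the chart of $P$ in which $\Lambda=\{\mathsf p=\nabla f(\mathsf q)\}$. Along $b$ we have $\mathsf p^{(k)}=H\mathsf q^{(k)}+g$, where $H=\nabla^2f(\mathsf q)$ is symmetric and $|H'|\le C$. The term $g$ vanishes for $k=1$, and otherwise is a sum of monomials of weight at most $k-2$. By (4), $\|g\|_{L^2}\le C\mathcal T_{k-1}$ and $\|g'\|_{L^2}\le C\mathcal T_k$. Symmetry of $H$ gives
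$$\omega_P(b^{(k)},b^{(k+1)})=\mathsf q^{(k)}\cdot\big(H'\mathsf q^{(k)}+2g'\big)-\big(g\cdot\mathsf q^{(k)}\big)'.$$
Insert this in (6) and integrate the last term by parts. We obtain
$$\mathcal N_k(\rho)^2\le\frac{C}{(\rho'-\rho)^2}\big(\mathcal N_{k-1}(\rho')^2+\mathcal T_{k-1}(\rho')^2\big)+C\,\mathcal T_k(\rho')^2.\tag{7}$$

*Step 3: absorption.* For small $\delta$, the inequalities (5) and (7) and the induction hypothesis give
$$\mathcal N_k(\rho)^2\le\tfrac18\mathcal N_k(\rho')^2+C(\rho'-\rho)^{-2}E.$$
Iterate along the radii $\rho_{k-1}-2^{-j}(\rho_{k-1}-\rho_k)$, $j\ge0$. Since $\mathcal N_k(\rho_{k-1})$ is finite and $\sum8^{-j}4^j<\infty$, we get $\mathcal N_k(\rho_k)^2\le CE$. Together with (5), this proves (3).

Finally, $\mathcal T_{k+1}$ controls the supremum of $|\partial_s^jy|$ for $1\le j\le k$. By (1), every derivative of order $k$ is a sum of monomials in these. Undoing the rescaling proves the lemma. ∎

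### 2.3 Removing the gradient bound

Let $(u,v)$ be as in Theorem C, with $\varepsilon\le\min(\varepsilon_0,1)$.

**Claim.** *There is $c\in(0,1]$ with the following property. If $\rho+\tau\le3R/2$ and $|du|,|dv|\le c/\tau$ on $Q_{\rho+\tau}$, then $|\nabla^ku|,|\nabla^kv|\le C_k\tau^{-k}E^{1/2}$ on $Q_\rho$.*

Cover $K\cap F$ by finitely many of the neighbourhoods in Lemma 2.2, and take the largest $R_k$. If $\tau\le R_k$, the claim follows from (M1) and (M2) at unit scale. For $u$ at points with $t\ge\tau/2$, it follows from (M1).

At any remaining point $(s,t)$, restrict to $Q([s-\tau,s+\tau])$. Both maps have oscillation at most $Cc$ there. In particular $b(s)\in K$ is within $Cc$ of $X\times\Delta_N$. If $c$ is small, compactness implies that the maps take values in one of the chosen pairs of neighbourhoods. Lemma 2.2 then proves the claim.

We finish with Heinz's trick. Let $m(\rho)$ be the maximum of $|du|$ and $|dv|$ on $Q_\rho$. Let $\rho_*$ maximise $(3R/2-\rho)m(\rho)$ on $[0,3R/2]$. We may assume the maximum is positive. Put
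$$m_*=m(\rho_*),\qquad d=\tfrac12(3R/2-\rho_*),\qquad\tau=\min\big(d,\ c/(2m_*)\big).$$
Then $m(\rho_*+d)\le2m_*$, so the claim gives $\tau m_*\le C_1E^{1/2}$. Choose $\varepsilon$ so that $C_1\varepsilon^{1/2}<c/2$. This forces $\tau=d$, and hence
$$m(5R/4)\le8dm_*/R\le4c/R.$$
The claim with $\rho=R$ and $\tau=R/4$ now proves Theorem C. ∎

## 3. Proof of Theorem A

Fix a quilted end. Let $\varepsilon_S$ be the energy of $u$ on $|z|\ge S/2$ plus that of $v$ on $|s|\ge S/2$. Then $\varepsilon_S\to0$ as $S\to\infty$. For large $S$, (M1) and (M2) give
$$(1+t)|du|\le C\varepsilon_S^{1/2}\ \text{ for }|z|\ge S,\qquad|dv|\le C\varepsilon_S^{1/2}\ \text{ for }|s|\ge S.\tag{8}$$
Let $\Omega$ be the compact set of accumulation points of $b(s)$ as $|s|\to\infty$. By (8), $\Omega\subset F$. Put
$$Z=\{(p,q_+,q_-):(p,q_+),(p,q_-)\in\Omega\}.$$

### 3.1 The action of a short quilted loop

A *quilted loop* $\gamma$ consists of piecewise smooth paths $\gamma_X:[0,1]\to X$ and $\gamma_\pm:[0,1]\to N$ such that both points
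$$b_+=(\gamma_X(0),\gamma_+(0),\gamma_+(1)),\qquad b_-=(\gamma_X(1),\gamma_-(0),\gamma_-(1))$$
lie in $\Lambda$. Let $\ell(\gamma)$ be the total length of the three paths.

Suppose $\gamma$ lies near $\mathbf z=(p,q_+,q_-)\in Z$. Choose primitives $\lambda,\mu_\pm$ of the symplectic forms near $p,q_\pm$. Let $h_\pm$ be the local primitive of $\lambda\oplus\mu_\pm\oplus(-\mu_\pm)$ on $\Lambda$ that vanishes at $(p,q_\pm)$. Define
$$a_{\mathbf z}(\gamma)=\int_{\gamma_X}\lambda+\int_{\gamma_+}\mu_+-\int_{\gamma_-}\mu_-+h_+(b_+)-h_-(b_-).\tag{9}$$
This does not depend on the choice of primitives.

The analytic case of the next lemma is the isoperimetric inequality of [SV, §5], applied after folding the loop.

**Lemma 3.1.** *Suppose that (An) holds, or that the composition is clean at both points $(p,q_\pm)$ and the two branches intersect cleanly. Then there is $\kappa\in(1,2]$ such that $|a_{\mathbf z}(\gamma)|\le C\ell(\gamma)^\kappa$ for all loops near $\mathbf z$ with $\ell(\gamma)\le1$. In the clean case one can take $\kappa=2$.*

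*Proof.* In $P\times P^-$ consider the Lagrangians $\Lambda\times\Lambda$ and $\Theta=\{((x,n,n),(x,n',n'))\}$. We regard $\mathbf z$ as a point of their intersection. The path
$$\hat\gamma(\theta)=\big(\gamma_X(\theta),\gamma_+(\theta),\gamma_+(1-\theta);\ \gamma_X(1-\theta),\gamma_-(\theta),\gamma_-(1-\theta)\big),\qquad0\le\theta\le\tfrac12,$$
runs from $\Lambda\times\Lambda$ to $\Theta$. Formula (9) reads
$$a_{\mathbf z}(\gamma)=\int_{\hat\gamma}\hat\lambda+\hat h(\hat\gamma(0)),$$
where $\hat\lambda$ is a primitive of the symplectic form with $\hat\lambda|_\Theta=0$, and $\hat h$ is its primitive on $\Lambda\times\Lambda$ with $\hat h(\mathbf z)=0$. This expression is the same for every such $\hat\lambda$.

Choose a Darboux chart at $\mathbf z$ in which $\Theta=\{y=0\}$ and $\Lambda\times\Lambda=\{y=\nabla f(x)\}$, with $f(0)=0$. Take $\hat\lambda=y\,dx$. Along $\hat\gamma$ we have $|y|\le C\ell$. Writing $x_0$ for the $x$-coordinate of $\hat\gamma(0)$, we get
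$$|a_{\mathbf z}(\gamma)|\le C\ell^2+|f(x_0)|,\qquad|\nabla f(x_0)|\le C\ell.$$
Under (An) the chart can be chosen analytic, and Łojasiewicz's inequality finishes the proof.

In the clean case, $\pi\times\pi$ is locally a submersion from $F\times F$ onto the product of the two branches. The set $(\Lambda\times\Lambda)\cap\Theta$ is the preimage of the diagonal copy of their intersection. It is therefore a submanifold with tangent space
$$\{(\xi,\xi')\in TF\times TF:d\pi\,\xi=d\pi\,\xi'\}=T(\Lambda\times\Lambda)\cap T\Theta.$$
So $f$ is Morse–Bott, and $|f|\le C|\nabla f|^2$ near $0$. ∎

**In §§3.1–3.3 we use only that Lemma 3.1 applies at every point of $Z$.** This holds under (An) and under (Cl).

For $\mathbf z'\in Z$ near $\mathbf z$, the difference $a_{\mathbf z}-a_{\mathbf z'}$ is the value of $a_{\mathbf z}$ on the constant loop $\mathbf z'$. This is zero by Lemma 3.1. By compactness of $Z$, there are $\eta_0\in(0,1)$, $C$ and $\kappa\in(1,2]$ with the following property. If $\gamma$ lies within $\eta_0$ of some $\mathbf z\in Z$ and $\ell(\gamma)\le1$, then $a(\gamma):=a_{\mathbf z}(\gamma)$ is independent of the choice of such a $\mathbf z$, and
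$$|a(\gamma)|\le C\ell(\gamma)^\kappa.\tag{10}$$

### 3.2 Energy equals action

For $I=[s_-,s_+]$, let $\gamma_I$ be the boundary loop of $Q(I)$. Its path $\gamma_X$ follows $u$ counterclockwise along the right, top and left sides of the square, and $\gamma_\pm=v(s_\pm,\cdot)$.

**Lemma 3.2.** *For large $S$, every compact interval $I\subset\{|s|\ge S\}$ satisfies $E(I)\le C\ell(\gamma_I)^\kappa$, with $C$ independent of $I$.*

We do not know that the image of $Q(I)$ lies in one chart, so Stokes' theorem cannot be applied directly. We argue by induction on scales.

*Proof.* By compactness, there is $\eta\in(0,\eta_0/10)$ such that the following holds for all large $S$. If $|s_1|,|s_2|,|s_3|\ge S$ and the points $u(s_j,0)$ are within $3\eta$ of each other, then the points $b(s_j)$ are within $\eta_0/2$ of points $(p,q_j)\in\Omega$ with a common $p$. We also take $S$ so large that each of the finitely many bounds $C\varepsilon_S^{1/2}$ below is at most $\eta$.

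Call $I$ *short* if $u$ maps each vertical side of its square to a path of length at most $\eta$. If $I$ is not short, the lemma is trivial, since $E(I)\le1$ and $\ell(\gamma_I)\ge\eta$. If $I$ is short, then (8) gives $\ell(\gamma_I)\le5\eta$, and $a(\gamma_I)$ is defined. By (10), it suffices to prove
$$E(I)=a(\gamma_I)\quad\text{for short }I.\tag{11}$$

If $|I|\le1$, then by (8) the image of $Q(I)$ lies near a single point $(p,q)\in\Omega$. Stokes' theorem gives (11), with $\mathbf z=(p,q,q)$.

Now let $I$ be short with $h=|I|>1$, and assume (11) for lengths at most $2h/3$. By Cauchy–Schwarz,
$$\int_I\Big(\int_0^h|\partial_tu|\,dt\Big)^2ds\le Ch\,\varepsilon_S.$$
So there is $s_0$ in the middle third of $I$ for which $u(\{s_0\}\times[0,h])$ has length at most $C\varepsilon_S^{1/2}\le\eta$. The intervals $I'=[s_-,s_0]$ and $I''=[s_0,s_+]$ are short, so they satisfy (11).

Let $T$ be the square over $I$ with the squares over $I'$ and $I''$ removed. It lies in $I\times[h/3,h]$. By (8), the image of this rectangle has diameter at most $C\varepsilon_S^{1/2}\le\eta$. Thus $u(T)$ and the images of the three vertical segments together have diameter at most $3\eta$.

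Choose $p,q_-,q_0,q_+$ as in the first paragraph. Compute the three actions using one primitive $\lambda$ near $p$ and one primitive near each $q_j$. The terms involving $v$ and the functions $h_j$ cancel, leaving
$$a(\gamma_I)-a(\gamma_{I'})-a(\gamma_{I''})=\int_{\partial T}u^*\lambda=\int_Tu^*\omega=E(I)-E(I')-E(I'').$$
This proves (11) for $I$. ∎

### 3.3 Convergence

The next lemma is a form of Łojasiewicz's finite length argument. Put $\vartheta=1-1/\kappa>0$.

**Lemma 3.3.** *Let $e:[\rho_0,\rho_1]\to[0,1]$ be monotone and $C^1$, with $e^{2/\kappa}\le C\rho|e'|$. Then*
$$\int_{\rho_0}^{\rho_1/4}|e(4\rho)-e(\rho)|^{1/2}\,\frac{d\rho}\rho\le C'\sup e^\vartheta,$$
*where $C'$ depends only on $C$ and $\kappa$.*

*Proof.* Let $m\le M$ be the values of $e$ at $\rho$ and $4\rho$, in increasing order, and put $d=M-m\le1$. Integrating the hypothesis gives $m^{2/\kappa}\le Cd$. Hence $M^{1/\kappa}\le m^{1/\kappa}+d^{1/\kappa}\le Cd^{1/2}$. If $d>0$, concavity gives
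$$M^\vartheta-m^\vartheta\ge\vartheta\,d\,M^{-1/\kappa}\ge c\,d^{1/2}.$$
The integral of the left side against $d\rho/\rho$ telescopes. ∎

*Step 1: vertical segments are short.* Fix $s$ with $|s|$ large, and put $e(\rho)=E([s-\rho,s+\rho])$ for $1\le\rho\le|s|/2$. Cauchy–Schwarz gives $\ell(\gamma_{[s-\rho,s+\rho]})^2\le C\rho\,e'(\rho)$. By Lemma 3.2, $e$ satisfies the hypothesis of Lemma 3.3. Also $e\le\varepsilon_{|s|}$. By (M1),
$$|du(s,t)|\le Ct^{-1}\big(e(t)-e(t/4)\big)^{1/2},\qquad4\le t\le|s|/2.$$
Use Lemma 3.3 on this range, and (8) for $t\le4$ and for $|s|/2\le t\le2|s|$. We obtain
$$\operatorname{length}u\big(\{s\}\times[0,2|s|]\big)\le C\varepsilon_{|s|}^\vartheta\longrightarrow0.$$
Together with (8), this shows that the loops $\gamma_\rho:=\gamma_{[-\rho,\rho]}$ satisfy $\ell(\gamma_\rho)\to0$ as $\rho\to\infty$.

*Step 2: the outer maps.* The loops $\gamma_\rho$ approach $Z$. So $a(\gamma_\rho)$ is defined for large $\rho$ and tends to $0$. Let $e_\infty(\rho)$ be the energy outside $Q_\rho$. Stokes' theorem, applied between nearby loops, shows that $e_\infty(\rho)+a(\gamma_\rho)$ is locally constant. It tends to $0$, so it vanishes. By (10) and Cauchy–Schwarz,
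$$e_\infty^{2/\kappa}\le C\rho\,|e_\infty'|.\tag{12}$$
By (M1), $|du(0,t)|\le Ct^{-1}(e_\infty(t/4)-e_\infty(t))^{1/2}$, which is integrable at infinity by Lemma 3.3. Thus $u(0,t)$ converges to a point $p$. Each $\gamma_\rho$ passes through $u(0,2\rho)$, and $\ell(\gamma_\rho)\to0$. Hence $u(z)\to p$ as $z\to\infty$. This proves A(1).

*Step 3: the middle maps.* The accumulation set of $b(s)$ as $s\to+\infty$ is a connected subset of $\pi^{-1}(p)$, and the same holds as $s\to-\infty$. If the fibre is finite, each set is a point, and (8) gives uniform convergence of $v$.

Suppose instead that the composition is clean at every point of $\Omega\subset\pi^{-1}(p)$. Cleanness is an open condition. So Theorem C applies with $K$ a small compact neighbourhood of $\Omega$ in $\Lambda$. Centring it at $s$, with $R=|s|/4$, gives
$$|dv(s,t)|\le C|s|^{-1}\big(e_\infty(|s|/2)-e_\infty(2|s|)\big)^{1/2}.$$
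This is integrable in $s$ by Lemma 3.3, which proves A(2).

*Step 4: rates.* Suppose the clean case of Lemma 3.1 applies at every point of $Z$. Then $\kappa=2$, and (12) gives $e_\infty(\rho)\le C\rho^{-2\alpha}$ for some $\alpha>0$. Apply Theorem C as in Step 3 to $v$, and to $u$ where $t\le|s|/2$. Apply (M1) elsewhere. This gives
$$|\nabla^ku|\le C_k|z|^{-k-\alpha},\qquad|\nabla^kv|\le C_k|s|^{-k-\alpha},\qquad k\ge1,\tag{13}$$
and proves A(3). ∎

## 4. Proof of Theorem B

Now $\Omega$ is a single clean point $o=(p,q)$, and $Z=\{(p,q,q)\}$. A branch intersects itself cleanly, so (13) holds. We may decrease $\alpha$ so that it is irrational and less than $1$.

Choose a chart of $N$ centred at $q$. The branch at $o$ is totally real, so we can choose a chart of $X$ centred at $p$ in which the branch is $\mathbb R^n\subset\mathbb C^n$ and $A(0)=i$. Put
$$U(\zeta)=u(-1/\zeta),\qquad V(\sigma,t)=v(-1/\sigma,t),$$
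and regard $b$ as a function of $\sigma$. Write $\partial_1,\partial_2$ for the real coordinate derivatives in $\zeta$. Since $\partial_s=\sigma^2\partial_\sigma$, the equations are
$$\bar\partial U=\tfrac12\big(1+iA(U)\big)\partial_1U,\qquad\partial_tV=\sigma^2A(V)\,\partial_\sigma V.\tag{14}$$
The factor $\sigma^2$ makes the jump $V(\sigma,1)-V(\sigma,0)$ one order more regular at $\sigma=0$ than $V$ itself. This gain drives the proof.

### 4.1 Function classes

For $\beta\in\mathbb R$, let $\mathcal O^\beta$ be the class of germs at $0$ of smooth functions on the punctured closed upper half-plane with $|\nabla^kf|\le C_k|\zeta|^{\beta-k}$ for all $k\ge0$. We use the same notation for functions of $\sigma\ne0$. For functions of $(\sigma,t)$ we require $|\partial_\sigma^k\partial_t^lf|\le C_{kl}|\sigma|^{\beta-k}$. Put
$$\mathcal A^\beta=C^\infty+\mathcal O^\beta,$$
where $C^\infty$ means smooth also at $\zeta=0$, or across $\sigma=0$. Then $\bigcap_\beta\mathcal A^\beta=C^\infty$.

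Let $\beta>0$. The product and chain rules give the following facts.

- $\mathcal A^\beta$ is preserved by composition with smooth maps, and by $\sigma\partial_\sigma$.
- $\mathcal A^\beta\cdot\mathcal A^\gamma\subset\mathcal A^\gamma$ for $\gamma\le\beta$, and $\sigma\mathcal A^\beta\subset\mathcal A^{\beta+1}$.
- If $f\in\mathcal A^\beta\cap\mathcal O^\alpha$ and $g\in\mathcal A^\beta$, then $f\,\nabla g\in\mathcal A^{\beta+\alpha-1}$.

**Lemma 4.1.** *Let $\gamma>0$ be a non-integer. Let $U$ be bounded and smooth on a punctured half-disc, with $\bar\partial U\in\mathcal A^{\gamma-1}$ and $\operatorname{Im}U|_{\mathbb R}\in\mathcal A^\gamma$. Then $U\in\mathcal A^\gamma$.*

*Proof.* By Taylor's theorem, the smooth parts of the data may be taken to be polynomials. Subtract from $U$ a polynomial in $\zeta,\bar\zeta$ to arrange $\bar\partial U\in\mathcal O^{\gamma-1}$. Then subtract a holomorphic polynomial to arrange $g:=\operatorname{Im}U|_{\mathbb R}\in\mathcal O^\gamma$.

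Next subtract $i\,g(\operatorname{Re}\zeta)\,\phi(\arg\zeta)\in\mathcal O^\gamma$, where $\phi$ equals $1$ near $0$ and $\pi$ and vanishes near $\pi/2$. Now $U$ is real on $\mathbb R$, and $h:=\bar\partial U\in\mathcal O^{\gamma-1}$. Extend $U$ and $h$ to a punctured disc by Schwarz reflection. With $m=\lceil\gamma\rceil$, put
$$U_1(\zeta)=\frac{\zeta^m}{\pi}\iint\frac{\eta^{-m}h(\eta)}{\zeta-\eta}\,d^2\eta.$$
Since $-2<\gamma-1-m<-1$, we have $|U_1|\le C|\zeta|^\gamma$. Moreover $\bar\partial U_1=h$, and $U_1$ is real on $\mathbb R$.

The function $U-U_1$ is bounded and holomorphic on the punctured disc, hence smooth at $0$. Rescaled Schauder estimates on dyadic half-annuli give $U_1\in\mathcal O^\gamma$. ∎

### 4.2 The bootstrap

By (13), $U,V\in\mathcal O^\alpha$. Suppose $U,V\in\mathcal A^\beta$, where $\beta$ is a positive integer multiple of $\alpha$. We show that $U,V\in\mathcal A^{\beta+\alpha}$.

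By (14), $\partial_tV\in\sigma\mathcal A^\beta$. Hence $D(b)=\int_0^1\partial_tV\,dt\in\sigma\mathcal A^\beta$. The function $(x,n_0,n_1)\mapsto\operatorname{Im}x$ on $\Lambda$ vanishes on $F$ near $o$. Lemma 2.1(a) therefore gives
$$\operatorname{Im}U|_{\mathbb R}=Y(b)D(b)\in\sigma\mathcal A^\beta\subset\mathcal A^{\beta+1}.$$
Also $1+iA(U)\in\mathcal A^\beta\cap\mathcal O^\alpha$, so $\bar\partial U\in\mathcal A^{\beta+\alpha-1}$. Lemma 4.1 gives $U\in\mathcal A^{\beta+\alpha}$.

Dividing (2) by $\sigma^2$ gives
$$\partial_\sigma b=B_1(b)\,\partial_1U|_{\mathbb R}+B_2(b)\,\partial_\sigma\big(D(b)\big)+B_3(b)\int_0^1(1-t)\,\sigma^{-2}\partial_t^2V\,dt.$$
The first term lies in $\mathcal A^{\beta+\alpha-1}$ and the second in $\mathcal A^\beta$. The third lies in $\mathcal A^\beta$ because
$$\sigma^{-2}\partial_t^2V=A(V)\,\partial_\sigma\partial_tV+dA(V)[\sigma^{-1}\partial_tV]\;\sigma\partial_\sigma V.$$
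Thus $\partial_\sigma b\in\mathcal A^{\beta+\alpha-1}$. Since $b$ has the same limit from both sides of $0$, integration gives $b\in\mathcal A^{\beta+\alpha}$. Finally,
$$V(\sigma,t)=V(\sigma,0)+\int_0^t\partial_tV\in\mathcal A^{\beta+\alpha}.$$

By induction, $U$ is smooth at $\zeta=0$ and $V$ is smooth across $\sigma=0$. For each real $c$, the function $-1/(z-ic)$ is a holomorphic coordinate at $\infty$. This proves Theorem B for $w_r$ and, after reflection, for $w_0$.

### 4.3 The cusps

Let $w_j$ be a middle map, and now let $t=\operatorname{Im}z\in[c_j,c_{j+1}]$. We know that $w_j$ is smooth in $(\sigma,t)$. The coordinate on the sphere is
$$\zeta=-\frac1z=\frac{\sigma}{1-it\sigma}.$$
It satisfies $\partial_\sigma\zeta\ne0$ and $\partial_t\zeta=O(\sigma^2)$.

Put $\xi_k=\partial_1^kw_j$. The Cauchy–Riemann equation gives $\partial_2\xi_k=J_j(w_j)\xi_{k+1}+G_k(\xi_0,\dots,\xi_k)$, with $G_k$ smooth. Hence
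$$\partial_\sigma\xi_k=\big(\operatorname{Re}\partial_\sigma\zeta+(\operatorname{Im}\partial_\sigma\zeta)\,J_j(w_j)\big)\xi_{k+1}+(\operatorname{Im}\partial_\sigma\zeta)\,G_k.$$
The coefficient of $\xi_{k+1}$ is invertible. By induction every $\xi_k$ is a smooth function of $(\sigma,t)$. By the equation, so is every partial derivative of $w_j$ with respect to $\partial_1,\partial_2$.

In particular all these derivatives are bounded. Since $\partial_t\zeta=O(\sigma^2)$, their values at $\sigma=0$ do not depend on $t$. So they all extend continuously to $\zeta=0$.

Near $0$, the domain of $w_j$ is the region between two smooth graphs over the real axis. Any two of its points are joined within it by a path whose length is at most a constant times their distance. Taylor's formula along these paths gives the compatibility conditions of Whitney's extension theorem [W]. That theorem provides a $C^\infty$ extension to a neighbourhood of $0$. ∎

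## 5. Proof of Theorem D

Each construction starts with $M_0$ a point. Let $\mathbb T=\mathbb C/2\pi(\mathbb Z+i\mathbb Z)$, with its standard structures.

### 5.1 Transverse composition with no limit

Take $M_1=\mathbb T$, $M_2=\mathbb T^2$, $c_1=-1$ and $c_2=0$. For large $|z|$, put
$$w_2(z)=\Big(\log\log z,\ \frac1{\log\log z}\Big),\qquad w_1=\pm1\ \text{ for }\pm s>0.$$
These maps are holomorphic and have finite energy. The first component of $w_2$ has no limit in $\mathbb T$. On the positive real axis, $w_2$ is real.

On the negative real axis write $w_2=x+iy$ and $z=-\exp(e^\lambda)$. Then $\log\log z=\lambda+\log(1+i\pi e^{-\lambda})$. We can therefore use $m=1/x_2$ as a parameter and write $x_1=\phi(m)$. The functions $\phi(m)-m$, $y_1(m)$, $y_2(m)$ and all their derivatives are $O(e^{-m/2})$. For small $x_2>0$ define
$$f(x)=y_1(m)\sin\big(x_1-\phi(m)\big)-\int_m^\infty\Big(y_1(\tau)\phi'(\tau)-\frac{y_2(\tau)}{\tau^2}\Big)d\tau,\qquad m=1/x_2.$$
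Direct differentiation gives $\nabla f=y$ along the boundary curve. All derivatives of $f$ tend to zero as $x_2\downarrow0$. Extend $f$ by zero for $x_2\le0$ and cut it off away from $x_2=0$. This gives a smooth function on $(\mathbb R/2\pi\mathbb Z)^2$, with supremum norm as small as we wish.

Choose a smooth $2\pi$-periodic function $\chi$ that equals $1$ near $-1$ and $0$ near $1$. We may assume $|\chi'f|<1$. Let
$$L_2=\big\{\big(\xi-i\chi'(\xi)f(x),\ x+i\chi(\xi)\nabla f(x)\big)\big\}\subset M_1^-\times M_2.$$
This is the Lagrangian graph generated by $\chi(\xi)f(x)$. Let $L_1$ be an embedded circle in $(-\pi,\pi)^2$ that meets $\{|\operatorname{Im}|\le1\}$ exactly in the two vertical segments $\operatorname{Re}=\pm1$. The composition is transverse, and $(w_1,w_2)$ is a quilted end.

To obtain a bubble on all of $\mathbb C$, we use Gromov's graph trick. In the universal covers, the displayed lifts of $L_1$ and $L_2$ are connected and the targets are vector spaces. We can therefore extend the seam paths, and then the maps, smoothly over the missing disc.

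Replace $M_i$ by $M_i\times\mathbb{CP}^1$, $L_i$ by $L_i\times\Delta$, and $w_i(z)$ by $(w_i(z),z)$. The composition remains transverse. If $\mathbb{CP}^1$ has sufficiently large area, the new maps are symplectic embeddings. Along their images, choose compatible complex structures that make the maps holomorphic, using the splitting into tangent and symplectic normal bundles. Take them to be the product structures for large $|z|$. The space of compatible complex structures is contractible, so these extend to global compatible structures that are standard near $M_i\times\{\infty\}$. This proves D(1).

### 5.2 Analytic correspondences with a divergent middle map

Take $M_1=\mathbb T$, $M_2=\mathbb{CP}^1\times\mathbb T^2$, $c_1=0$ and $c_2=1$. Let $L_1=\{\operatorname{Im}=0\}\cup\{\operatorname{Im}=\pi\}$. With $a_j=\sin x_j$, put
$$f(\xi,x)=(a_1^2+a_2^2)(a_2\cos\xi-a_1\sin\xi).$$
Let $\mathcal C\subset\mathbb{CP}^1$ be the circle $\{1/(\tau+i\pi):\tau\in\mathbb R\}\cup\{0\}$. Define
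$$L_2=\big\{(\xi-i\partial_\xi f,\ \nu,\ x+i\nabla_xf):\nu\in\mathbb{RP}^1\big\}\ \cup\ \big(\{\operatorname{Im}=\pi\}\times\mathcal C\times\{\operatorname{Im}=0\}\big).$$
Both components are real analytic Lagrangians. They are disjoint because $|\partial_\xi f|\le2\sqrt2<\pi$.

Put $w_1=\log z$ for $s\gg0$ and $w_1=i\pi$ for $s\ll0$. For $s\gg0$, write $\log(s+i)=\xi(s)+i\varrho(s)^3$, and define a small $x(s)$ by $(a_1,a_2)=\varrho(\cos\xi,\sin\xi)$. Then $-\partial_\xi f=\varrho^3$. The curve $g(s)=x+i\nabla_xf$ satisfies $g^{(k)}(s)=O(s^{-1/3-k})$.

Choose $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. For small $\nu\in\mathbb C$ put
$$G(\nu)=\chi\big(\operatorname{Im}\tfrac1\nu\big)\,g\big(\exp\operatorname{Re}\tfrac1\nu\big)\ \text{ if }\operatorname{Re}\nu>0,\qquad G(\nu)=0\ \text{ otherwise}.$$
This function is smooth and vanishes to infinite order at $0$. After cutting it off outside a small neighbourhood of $0$, we may assume it is $C^1$-small on $\mathbb{CP}^1$.

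Let $J_2$ be the push-forward of the standard structure under $(\nu,y)\mapsto(\nu,y+G(\nu))$. It is tame. The map
$$w_2=(\nu,G(\nu)),\qquad\nu=1/\log(z-i),$$
is $J_2$-holomorphic and has finite energy. The seam conditions hold by construction. The map $w_1=\log z$ has finite energy on the half-strip but no limit in $\mathbb T$. This proves D(2).

### 5.3 Smooth but not analytic

The map $\Phi(w)=\frac54w-\frac34\bar w$ is linear symplectic on $\mathbb C$. Take $M_1=\mathbb C/\mathbb Z^2$, $M_2=\mathbb C/\Phi(\mathbb Z^2)$, $L_1=\mathbb R/\mathbb Z$, $L_2=\operatorname{graph}\Phi$, $c_1=0$ and $c_2=1$. The composition is embedded. For large $|z|$, put
$$w_1(z)=\sum_{n\in\mathbb Z}\frac{(3/5)^{|n|}}{z-2in},\qquad w_2(z)=\frac45\sum_{n\ge0}\frac{(3/5)^n}{z+2in}.$$
Both maps have finite energy on their patches near $\infty$, and $w_1$ is real on $\mathbb R$. Comparing coefficients gives $w_2(z)=\frac54w_1(z)-\frac34w_1(z-2i)$. On $\operatorname{Im}z=1$ this equals $\Phi(w_1(z))$, so we have a quilted end.

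By Theorem B, $w_2$ is smooth at $\infty$. If it were real analytic there, it would extend holomorphically to a neighbourhood of $\infty$. This is impossible, because its meromorphic continuation has a pole at every point $-2in$, $n\ge0$. This proves D(3). ∎

## References

[B] N. Bottman, *Pseudoholomorphic quilts with figure eight singularity*, J. Symplectic Geom. 18 (2020); arXiv:1410.3834.

[BW] N. Bottman and K. Wehrheim, *Gromov compactness for squiggly strip shrinking in pseudoholomorphic quilts*, Selecta Math. 24 (2018); arXiv:1503.03486.

[Ł] S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS lecture notes, 1965.

[MS] D. McDuff and D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS Colloquium Publications 52, 2012.

[SV] J. P. Solomon and M. Verbitsky, *Locality in the Fukaya category of a hyperkähler manifold*, Compos. Math. 155 (2019); arXiv:1805.00102.

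[W] H. Whitney, *Analytic extensions of differentiable functions defined in closed sets*, Trans. Amer. Math. Soc. 36 (1934).

[WW] K. Wehrheim and C. Woodward, *Floer cohomology and geometric composition of Lagrangian correspondences*, Adv. Math. 230 (2012); arXiv:0905.1368.
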